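\documentclass{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ad}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\VV}{\mathbb V}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Aff}{\mathbf A}
\newcommand{\XX}{\mathcal X_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
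\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gen}{\mathsf g}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}
\subjclass{11F30, 11F46, 11L05, 11T23, 14F20}
\keywords{Fourier coefficients, symplectic Kloosterman sums, function fields}

\title[The Weil exponent for $\Sp(2n)$]{The Weil Exponent for Fourier Coefficients on $\Sp(2n)$ over Function Fields}
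\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the non-singular Siegel Fourier coefficients of square-integrable automorphic functions on $\Sp(2n)$ over a global function field with large odd constant field. In every degree we reach the exponent $1/4$ that the Weil bound gives for $n=1$, and we show that this is best possible up to $1/(4n)$. As an application, we obtain cancellation in sums of symplectic Kloosterman sums over the modulus.
\end{abstract}
\maketitle

\section{Introduction}
One of the oldest uses of Kloosterman sums is to estimate Fourier coefficients of cusp forms. For an elliptic cusp form of weight $k$, the Weil bound gives $a(m)\ll m^{k/2-1/4+\epsilon}$, which is halfway between the trivial bound and the Ramanujan bound. Kitaoka \cite{Kit84} introduced symplectic Kloosterman sums in order to carry this argument over to Siegel modular forms of degree two, and T\'oth \cite{Tot13} proved square-root cancellation for them. Felber \cite{Fel25} obtained non-trivial bounds for these sums in arbitrary degree and pointed to Fourier coefficients on $\Sp(2n)$ as the next question.

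Let $a(T)$ be the Fourier coefficients of a Siegel cusp form of degree $n$ and weight $k$, and say that we save $\delta$ if $a(T)\ll\det(T)^{k/2-\delta+\epsilon}$. Resnikoff and Salda\~na \cite{RS74} conjectured the saving $(n+1)/4$. Kohnen \cite{Koh04} showed that Ikeda lifts violate this. The halfway point is $(n+1)/8$, and Duke, Howe and Li \cite{DHL92} reached the corresponding bound for Hecke eigenvalues. For $n\geq2$, however, the Fourier coefficients are not controlled by the eigenvalues. In degree two, Kitaoka saved $1/4$, Kohnen \cite{Koh93} saved $13/36$ and Wang and Yi \cite{WY26} saved $5/12$. For large $n$, the bounds of B\"ocherer--Kohnen \cite{BK93} and Bringmann \cite{Bri16} save $O(1/n)$. Estimates for individual Kloosterman sums cannot come near $(n+1)/8$ for large $n$. Indeed, there are about $M^{n^2}$ moduli with entries of size $M$, while the sum attached to a typical one has only about $M^n$ terms. Nearly all the cancellation has to come from the sum over the modulus.

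In this paper, we obtain this cancellation over function fields. Let $q$ be odd and let $\KK$ be a global function field with constant field $\Fq$ and ring of adeles $\Ad$. Let $G=\Sp_{2n}$, write $\XX$ for the space of symmetric $n$ by $n$ matrices and put
$$u(X)=\begin{pmatrix}I_n&X\\0&I_n\end{pmatrix},\qquad m(Y)=\begin{pmatrix}Y&0\\0&Y^{-t}\end{pmatrix}.$$
A function $F$ on $G(\KK)\bs G(\Ad)$ has \emph{level} $\fn$, for an effective divisor $\fn$, if it is right invariant under the principal congruence subgroup $\cK(\fn)$. Fix a non-trivial character $\psi$ of $\KK\bs\Ad$. For $T\in\XX(\KK)$ and $Y\in\GL_n(\Ad)$, the Fourier coefficient of $F$ is
$$W_T(F,Y)=\int_{\XX(\KK)\bs\XX(\Ad)}F(u(X)m(Y))\,\psi(-\tr(TX))\,dX,$$
where $dX$ is the probability measure. The matrix $Y$ defines a vector bundle of rank $n$, with extreme Harder--Narasimhan slopes $\mu_{\max}$ and $\mu_{\min}$. We measure the size and the shape of $Y$ by
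$$V(Y)=\abs{\det Y}^{-(n+1)},\qquad H(Y)=q^{\mu_{\max}-\mu_{\min}}.$$
Thus $V(Y)$ is proportional to the volume of the horosphere over which we integrate, and $H(Y)=1$ if the bundle is semistable, for instance if $Y$ is scalar.

In the classical setting, one takes $Y=T^{-1/2}$. Then $W_T$ is proportional to $a(T)\det(T)^{-k/2}$ and $V=\det(T)^{(n+1)/2}$, while $H$ is bounded when the successive minima of $T$ are comparable. So the trivial bound is $W_T\ll1$, the conjecture of Resnikoff and Salda\~na is $W_T\ll V^{-1/2+\epsilon}$, and the saving $(n+1)/8$ is $W_T\ll V^{-1/4+\epsilon}$. Our main result is the last of these bounds.

\begin{theorem}\label{thm main}
There is an absolute constant $c_0$ with the following property. Let $q$ be odd and $n\geq1$. Let $F$ be a square-integrable function of level $\fn$ on $G(\KK)\bs G(\Ad)$. Let $T\in\XX(\KK)$ with $\det(T)\neq0$ and $Y\in\GL_n(\Ad)$ with $V(Y)\geq1$. Then
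$$W_T(F,Y)\ll\left(q^{\deg\fn}H(Y)\right)^{c_1}V(Y)^{-\frac14+\frac{c_0}{\log q}}\norm F_2.$$
The exponent $c_1$ and the implicit constant depend only on $n$ and $\KK$.
\end{theorem}

The theorem applies to every cusp form, with no Hecke or temperedness hypothesis, and there is no arithmetic condition on $T$. The exponent of $V(Y)$ does not depend on $n$ or on the genus. For $n=1$ one can do better, but for large $n$ the halfway point turns out to be the truth. Put
$$\theta_n=\frac12-\frac{\lfloor n^2/4\rfloor}{n(n+1)}=\begin{cases}\frac14+\frac1{4(n+1)}&\text{if $n$ is even,}\\[2pt]\frac14+\frac1{4n}&\text{if $n$ is odd.}\end{cases}$$

\begin{theorem}\label{thm lower}
Let $v$ be a place of $\KK$ with uniformizer $\varpi$. There are a non-singular $T\in\XX(\KK)$, a matrix $Y\in\GL_n(\Ad)$ and functions $F_0,F_1,\dots$ of level $v$ and norm $1$ such that
$$\abs{W_T(F_i,\varpi^iY)}\gg V(\varpi^iY)^{-\theta_n}\qquad(i\geq0).$$
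If $n$ is even, all the $F_i$ can be taken equal.
\end{theorem}

Since $H(\varpi^iY)=H(Y)$, the two theorems determine the optimal exponent for square-integrable functions up to $1/(4n)+c_0/\log q$. In the classical normalization, for even $n$ and $q\to\infty$, the optimal saving lies between $(n+1)/8$ and $(n+2)/8$.

We point out the limits of these results. We prove nothing over $\mathbb Q$, and Theorem \ref{thm main} has content only for $q$ larger than an absolute constant. We have not optimized $c_1$, so the bound is useful only when $H(Y)$ is at most a small power of $V(Y)$. For $n\geq4$, some power of $H(Y)$ is necessary in this generality, see the remark at the end of Section \ref{sec counting}. We do not know whether it is necessary for a fixed cusp form.

The proof of Theorem \ref{thm main} has three steps. In Section \ref{sec elementary}, we write $W_T$ in terms of exponential sums over varieties whose dimension grows like $\log V(Y)$. In Section \ref{sec stationary}, we prove a stationary phase estimate for these sums. They have square-root cancellation up to the dimension of a critical set, which consists of the symplectic bundles to which the quadratic form $T$ extends. In Section \ref{sec counting}, we degenerate the critical set, for every $T$ and every curve, to the solutions of one quadratic matrix congruence with a powerful modulus, namely $X\tau X=0\pmod{t^e}$. We show that these solutions fill at most half of the dimensions, and this gives the exponent $1/4$. Theorem \ref{thm lower} is proved in Section \ref{sec lower} with Siegel Eisenstein series.

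Several ideas come from earlier work. The use of the geometric Fourier transform to bound exponential sums is due to Katz and Laumon \cite{KL85}. Sawin \cite{Saw21} bounded automorphic forms on $\GL(2)$ over function fields by controlling stalks through the singular support. Our Lemma \ref{lem stalk} is a simple form of that principle. Nadler--Taylor \cite{NT22} and F\ae rgeman--Raskin \cite{FR22} related Whittaker coefficients to Higgs fields in geometric Langlands theory. Quadratic matrix congruences arise from $p$-adic stationary phase for a single modulus in \cite{ETZ24} and \cite[Section 5]{Fel25}. Here one of them governs the sum over all moduli at once.

In Section \ref{sec application}, we return to Kloosterman sums. For $x\in\Fq((t^{-1}))$, let $e(x)$ be the value of a fixed non-trivial character of $\Fq$ at the coefficient of $t^{-1}$ in $x$. For $Q,T\in\XX(\Fq[t])$ and a non-singular $C\in\Mat_n(\Fq[t])$, the symplectic Kloosterman sum is
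$$K_n(Q,T;C)=\sum_{\sm ABCD}e\left(\tr(AC^{-1}Q+C^{-1}DT)\right).$$
The sum runs over the elements of $\Gamma_\infty\bs\Sp_{2n}(\Fq[t])/\Gamma_\infty$ with lower left block $C$, where $\Gamma_\infty=u(\XX(\Fq[t]))$. The degree of a matrix is the largest degree of its entries. We call $C$ \emph{monic of degree $b$} if $\deg(C-t^bI_n)<b$.

\begin{theorem}\label{thm application}
Let $q$ be odd and let $Q,T\in\XX(\Fq[t])$ be non-singular with $\deg Q+\deg T\leq2b-4$. Then
$$\sum_{C\text{ monic of degree }b}K_n(Q,T;C)\ll_{n,q}\left(q^{n(n+1)b}\right)^{\frac34+\frac{c_0}{\log q}}.$$
\end{theorem}

There are $q^{n^2b}$ moduli in this sum, and square-root cancellation in each term would give no better than about $q^{(n^2+n/2)b}$. For large $q$, Theorem \ref{thm application} improves on this for every $n\geq2$. For $n\geq4$, the whole sum is smaller than the number of moduli.

\subsection{Notations}
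We put $N=n(n+1)/2$ and $T[Y]=Y^tTY$. Let $\cC$ be the smooth projective curve with function field $\KK$, of genus $\gen$ and with canonical bundle $\omega$. We write $\psi(x)=\psi_0(\sum_v\operatorname{Tr}\operatorname{Res}_v(x\omega_0))$ with a rational differential $\omega_0$ and a character $\psi_0$ of $\Fq$. The Haar measure on $G(\Ad)$ gives volume $1$ to $\prod_vG(\cO_v)$. We denote by $P$ the Siegel parabolic subgroup, by $\Fb$ an algebraic closure of $\Fq$ and by $\Aff^j$ the affine space. Implicit constants depend only on $n$ and $\KK$, except in Theorem \ref{thm lower}.

\section{Elementary properties}\label{sec elementary}

\subsection{Symplectic bundles}
An element $g\in G(\Ad)$ defines a symplectic vector bundle on $\cC$ with local lattices $g_v\cO_v^{2n}$, together with a trivialization along $\fn$. Let $\cB=\Bun_{G,\fn}$ be the smooth algebraic stack of such objects. Then $G(\KK)\bs G(\Ad)/\cK(\fn)$ is the set of isomorphism classes in $\cB(\Fq)$. For such a class $\xi$, we put
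$$\kappa(\xi)=\dim\Aut(\xi),\qquad a(\xi)=\abs{\Aut(\xi)(\Fq)}.$$
We may suppose that $\fn\neq0$, and we write $\nu=\deg\fn\geq1$.

\begin{lemma}\label{lem local bound}
We have $a(\xi)\geq q^{\kappa(\xi)}$ and $\abs{F(\xi)}\leq q^{O(\nu)}a(\xi)^{1/2}\norm F_2$.
\end{lemma}

\begin{proof}
The characteristic polynomial of an automorphism is constant on $\cC$, and the automorphism is the identity along $\fn$. So the reduced identity component of $\Aut(\xi)$ is unipotent and has $q^{\kappa(\xi)}$ rational points. The second bound holds because the class $\xi$ has measure $\operatorname{vol}(\cK(\fn))/a(\xi)$.
\end{proof}

Fix a place of $\KK$ with uniformizer $\varpi$. By reduction theory \cite{Har69}, there are compact sets $\mathfrak C$ and $\mathfrak C'$ such that
\begin{equation}\label{eq reduction}
\GL_n(\Ad)=\bigcup_{a\in\mathbb Z^n}\GL_n(\KK)\varpi^a\mathfrak C,\qquad G(\Ad)=\bigcup_{a\in\mathbb Z^n}G(\KK)m(\varpi^a)\mathfrak C',
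\end{equation}
where $\varpi^a=\diag(\varpi^{a_1},\dots,\varpi^{a_n})$. Multiplying on the right by an element of a fixed compact set changes the extreme slopes of a bundle by $O(1)$.

\begin{lemma}\label{lem scalar}
To prove Theorem \ref{thm main}, it suffices to find an absolute constant $B\geq1$ such that
\begin{equation}\label{eq goal}
\abs{W_T(F,yI_n)}\leq q^{O(\nu)}B^{n^2b}q^{-Nb/2}\norm F_2
\end{equation}
for all $F$ of level $\fn$, all non-singular $T$ and all ideles $y$ with $\abs y=q^{-b}$ and $b\geq\gen+\nu+1$.
\end{lemma}

\begin{proof}
By \eqref{eq reduction}, we can write $Y=\gamma yY_0$ with $\gamma\in\GL_n(\KK)$, an idele $y$ and $Y_0\in\varpi^a\mathfrak C$, where $\abs{a_i}\ll1+\log H(Y)$. Then
$$W_T(F,Y)=W_{T[\gamma]}(F',yI_n),\qquad F'(g)=F(g\,m(Y_0)).$$
The function $F'$ has the same norm as $F$, and it has a level of degree $\nu'\asymp1+\deg\fn+\log H(Y)$. Moreover $V(Y)=q^{2Nb+O(\nu')}$. If $b\geq\gen+\nu'+1$, the theorem follows from \eqref{eq goal} with $c_0=\log B$. Otherwise $\abs b\ll\nu'$. The bundle $\cE$ attached to $u(X)m(yI_n)$ is filtered by line bundles of degree $\pm b$, so $\dim\End(\cE)\ll\nu'$. Then Lemma \ref{lem local bound} gives $\abs{W_T(F,Y)}\leq q^{O(\nu')}\norm F_2$, which is enough.
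\end{proof}

\subsection{The Fourier coefficient as an exponential sum}
Until the proof of Theorem \ref{thm main} is complete, $y$ and $b$ are as in Lemma \ref{lem scalar}. Let $\cL$ be the line bundle of degree $-b$ defined by $y$. We put
$$L=\cL^{\oplus n},\qquad\Omega=\omega(\fn),\qquad\VV_0=H^1(\cC,\Sym^2L(-\fn)).$$
We also view $\VV_0$ as an affine space over $\Fq$. Its dimension is
$$r=N(2b+\nu+\gen-1)=2Nb+O(\nu),$$
and $\VV_0^*=H^0(\cC,\Sym^2L^\vee\otimes\Omega)$ by Serre duality.

The class of $u(X)m(yI_n)$ in $\cB(\Fq)$ depends only on the image $x$ of $X$ in $\VV_0$. We denote it by $f(x)$. The underlying bundle is an extension
$$0\to L\to\cE_x\to L^\vee\to0$$
in which $L$ is Lagrangian. The coefficient $W_T(F,yI_n)$ vanishes unless the character $\psi(\tr(TX))$ factors through $\VV_0$, that is, unless $T\omega_0\in\VV_0^*$. We assume this and write $T$ for $T\omega_0$. So $T$ is now a generically non-degenerate symmetric form on $L$ with values in $\Omega$, and
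\begin{equation}\label{eq finite sum}
W_T(F,yI_n)=q^{-r}\sum_{x\in\VV_0(\Fq)}F(f(x))\psi_0(-\langle x,T\rangle).
\end{equation}
For a class $\xi$, let $Z_\xi$ be the $\Fq$-scheme of pairs $(x,\alpha)$, where $x\in\VV_0$ is non-zero and $\alpha:\xi\to f(x)$ is an isomorphism. We put
$$\Sigma_\xi=\sum_{(x,\alpha)\in Z_\xi(\Fq)}\psi_0(-\langle x,T\rangle).$$

\begin{proposition}\label{pro classes}
We have
$$\abs{W_T(F,yI_n)}\leq q^{O(\nu)}\norm F_2\left(q^{-Nb}+b^nq^{-r}\max_\xi q^{-\kappa(\xi)/2}\abs{\Sigma_\xi}\right).$$
\end{proposition}

\begin{proof}
A symplectic automorphism of $\cE_0=L\oplus L^\vee$ preserves $L^\vee$. It is determined by an element of $\GL_n(\Fq)$ and a section of $\Sym^2L^\vee$. So $a(f(0))\ll q^{2Nb}$, and Lemma \ref{lem local bound} bounds the term $x=0$ in \eqref{eq finite sum} by $q^{O(\nu)-Nb}\norm F_2$. The other terms contribute
$$q^{-r}\sum_\xi F(\xi)a(\xi)^{-1}\Sigma_\xi,$$
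and $\abs{F(\xi)}a(\xi)^{-1}\leq q^{O(\nu)-\kappa(\xi)/2}\norm F_2$ by the same lemma. The slopes of $\cE_x$ lie in $[-b,b]$. By \eqref{eq reduction}, at most $b^nq^{O(\nu)}$ classes $\xi$ occur.
\end{proof}

\subsection{Principal parts}\label{sec principal parts}
We need coordinates on $\VV_0$ over $\Fb$. Choose a point $o\in\cC(\Fb)$ outside $\fn$ at which $T$ is non-degenerate. Choose a uniformizer $z$ at $o$ and trivializations of $\cL$ and $\Omega$ near $o$. Let $d'=2b+\nu+2\gen$ and
$$\cP=\Big\{X=\sum_{j=1}^{d'}X_jz^{-j}\ :\ X_j\in\XX(\Fb)\Big\}.$$
Since $H^1(\cL^2(d'o-\fn))=0$, the natural linear map $\cP\to\VV_0\otimes\Fb$ is surjective. If $X$ has image $x$, then $\cE_x$ is the bundle that agrees with $L\oplus L^\vee$ away from $o$ and has the lattice $u(X)\Fb[[z]]^{2n}$ at $o$. In particular, $\cE_x\subseteq L(d'o)\oplus L^\vee$.

\section{Stationary phase argument}\label{sec stationary}
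In this section and the next, all geometric objects are taken over $\Fb$. We aim at Proposition \ref{pro stationary}, which bounds $\Sigma_\xi$ in terms of the following set.

\begin{definition}
The \emph{critical set} $\Crit(T)$ consists of the $x\in\VV_0(\Fb)$ for which there is a symmetric form $\phi\in H^0(\Sym^2\cE_x^\vee\otimes\Omega)$ with $\phi|_L=T$. We denote by $c$ the dimension of the Zariski closure of $\Crit(T)\cup\{0\}$.
\end{definition}

For $\lambda\neq0$, there is an isomorphism of vector bundles $\cE_{\lambda x}\cong\cE_x$ which is the identity on $L$. So $\Crit(T)$ is stable under scaling. Hence we can fix a linear subspace $\Pi\subseteq\VV_0\otimes\Fb$ with
\begin{equation}\label{eq Pi}
\dim\Pi=r-c,\qquad\Pi\cap\Crit(T)\subseteq\{0\}.
\end{equation}

Fix a prime $\ell\nmid q$. Let $\cA$ be the Artin--Schreier sheaf on $\Aff^1$ with trace function $\psi_0(-w)$, and write $\cA(h)$ for its pullback by a function $h$. Unless we say otherwise, we use its reduction to a finite coefficient field $\Lambda$ of characteristic $\ell$. Complexes are bounded and constructible. We write $\cF\in{}^pD^{\leq a}$ if the support of the $i$-th cohomology sheaf of $\cF$ has dimension at most $a-i$ for all $i$. We use the following facts.
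\begin{enumerate}
\item[(F1)] If $\cF\in{}^pD^{\leq a}$ on an affine scheme of finite type over an algebraically closed field, then its cohomology vanishes in degrees above $a$ (Artin, see \cite[\S4.1]{BBD82}).
\item[(F2)] On a vector bundle of rank $r$, the Fourier transform $\cF\mapsto R\mathrm{pr}_{2!}(\mathrm{pr}_1^*\cF\otimes\cA(\langle\cdot,\cdot\rangle))[r]$ preserves ${}^pD^{\leq a}$ \cite[\S2]{KL85}.
\item[(F3)] Every complex on a scheme of finite type over a field is universally locally acyclic over that field. Local acyclicity is local on the source for the smooth topology and is preserved by proper direct images \cite{Del77}.
\item[(F4)] There is an absolute constant $B_0$ with the following property. If $Z\subseteq\Aff^M$ is defined by $M'$ equations of degree at most $2$ and $h$ is linear, then the total dimension of $H_c^*(Z,\cA(h))$, with $\overline{\mathbb Q}_\ell$-coefficients, is at most $B_0^{M+M'}$ \cite[Theorem 12]{Kat01}.
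\end{enumerate}

\begin{lemma}\label{lem stalk}
Let $U$ be a scheme of finite type over $\Fb$ and $\cF\in{}^pD^{\leq a}$ on $U$. If $p:U\to\Aff^j$ is locally acyclic relative to $\cF$, then the stalks of $\cF$ vanish in degrees above $a-j$.
\end{lemma}

\begin{proof}
Let $\bar\eta$ be a geometric generic point of $\Aff^j$. Passing to the fibre $U_{\bar\eta}$ lowers the dimension of each support by at least $j$. So $\cF|_{U_{\bar\eta}}\in{}^pD^{\leq a-j}$. By the definition of local acyclicity, the stalk of $\cF$ at a point is the cohomology of the Milnor fibre over $\bar\eta$ at that point. This Milnor fibre is a filtered limit of affine schemes that are \'etale over $U_{\bar\eta}$. We conclude with (F1).
\end{proof}

The map $f:\VV_0\to\cB$ is not smooth in general. To repair this, we let $L$ vary. Let $S\to\Bun_{\GL_n,\fn}$ be a smooth map from a smooth connected affine scheme, sending a point $s_0$ to $L$ with its trivialization along $\fn$. We can take $\dim S=n^2h^1(\cO(-\fn))=O(\nu)$. Write $L_s$ for the bundle at $s\in S$. Since $b\geq\gen+\nu+1$, we can shrink $S$ so that
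\begin{equation}\label{eq vanishing}
H^0(\Sym^2L_s(-\fn))=H^1(\Sym^2L_s^\vee(-\fn))=0\qquad(s\in S).
\end{equation}
Then $\VV=\Bun_{P,\fn}\times_{\Bun_{\GL_n,\fn}}S$ is a vector bundle of rank $r$ over $S$, with fibres $H^1(\Sym^2L_s(-\fn))$. Its fibre at $s_0$ is $\VV_0$, and the natural map $f:\VV\to\cB$ extends the previous one.

\begin{lemma}\label{lem f}
The map $f:\VV\to\cB$ has the following properties.
\begin{enumerate}
\item It is smooth.
\item For $x\in\VV_0$, the cotangent space of $\cB$ at $f(x)$ is $H^0(\Sym^2\cE_x^\vee\otimes\Omega)$. The restriction of $f^*\phi$ to the tangent space of $\VV_0$ is $\phi|_L\in\VV_0^*$.
\item There is an action of $\Gm$ on $\cB$ for which $f$ is equivariant, where $\Gm$ scales the fibres of $\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Bun_{P,\fn}\to\cB$ is a map of smooth stacks. The cokernel of its differential is $H^1(\Sym^2L_s^\vee(-\fn))$, which is zero by \eqref{eq vanishing}. This gives (1). For (2), we identify the adjoint bundle with $\Sym^2\cE_x$. The differential of $f$ along $\VV_0$ is then the map on $H^1$ induced by $\Sym^2L(-\fn)\subseteq\Sym^2\cE_x(-\fn)$, and we apply Serre duality. For (3), let $\lambda\in\Gm$ act on $G$ through conjugation by $\diag(\lambda I_n,I_n)$. This automorphism fixes $m(Y)$ and sends $u(X)$ to $u(\lambda X)$.
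\end{proof}

\begin{lemma}\label{lem vanishing}
We have $H_c^i(Z_\xi,\cA(\langle x,T\rangle))=0$ for $i>r+\kappa(\xi)+c+O(\nu)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\xi)$. Let $\VV^\circ$ be the complement of the zero section in $\VV$, and let $Z$ be the scheme of pairs $(x,\alpha)$ with $x\in\VV^\circ$ and $\alpha:\xi\to f(x)$ an isomorphism. Its fibre at $s_0$ is $Z_\xi$. We may suppose that it is not empty. By Lemma \ref{lem f} (1),
$$\dim Z=\dim\VV-\dim\cB=r+O(\nu).$$
Consider the maps
$$Z\times_S\VV^*\xrightarrow{\ \rho\ }\mathbb P(\VV)\times_S\VV^*\xrightarrow{\ \pi\ }\VV^*,$$
where $\mathbb P(\VV)=\VV^\circ/\Gm$. We write $T'$ for a variable point of $\VV^*$ and put
$$\cG=R\rho_!\cA(\langle x,T'\rangle),\qquad\cF=R\pi_*\cG.$$
Since $\pi$ is proper, the cohomology in the statement is the stalk of $\cF$ at $T\in\VV_0^*$.

\emph{Step 1}: $\cF\in{}^pD^{\leq\dim Z+\kappa+r}$. The non-empty fibres of $\iota:Z\to\VV$ are torsors under $\Aut(\xi)$. So $R\iota_!\Lambda$ lives in degrees at most $2\kappa$ and has support of dimension at most $\dim Z-\kappa$. Hence it lies in ${}^pD^{\leq\dim Z+\kappa}$. Its Fourier transform is $\cF[r]$, and we apply (F2).

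\emph{Step 2}: $\cG$ comes from $\cB\times\Aff^1$. Let $\cM=\VV^\circ\times_S\VV^*$ and define
\begin{align*}
h&:\cM\to\cB\times\Aff^1,&(x,T')&\mapsto(f(x),\langle x,T'\rangle),\\
\sigma&:\Gm\times\Aff^1\to\cB\times\Aff^1,&(\lambda,w)&\mapsto(\lambda\xi,\lambda w).
\end{align*}
The map $\sigma$ is affine and of finite type, because this is true of the diagonal of $\cB$. Put $\cH=R\sigma_!\cA(w)$. The base change of $\rho$ to $\cM$ is
$$\Gm\times Z\times_S\VV^*\to\cM,\qquad(\lambda,x,\alpha,T')\mapsto(\lambda x,T').$$
By Lemma \ref{lem f} (3), the same map is the base change of $\sigma$ by $h$, with $w=\langle x,T'\rangle$. By proper base change, the pullback of $\cG$ to $\cM$ is therefore $h^*\cH$.

\emph{Step 3}: a transversal projection. Choose $r-c$ sections of $\VV$ whose values at $s_0$ form a basis of $\Pi$. Pairing with them defines a map $p:\VV^*\to\Aff^{r-c}$. We claim that
$$(h,p):\cM\to\cB\times\Aff^1\times\Aff^{r-c}$$
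is smooth at $(x,T)$ for every non-zero $x\in\VV_0$. Let $(\phi,\lambda,\eta)$ be a covector at the image point whose pullback is zero, where we view $\eta$ as an element of $\Pi$. We evaluate the pullback along $\VV_0$ and along $\VV_0^*$. By Lemma \ref{lem f} (2), we get
$$\phi|_L+\lambda T=0,\qquad\lambda x+\eta=0.$$
If $\lambda\neq0$, the first equation gives $x\in\Crit(T)$ and the second gives $x\in\Pi$. This contradicts \eqref{eq Pi}. So $\lambda=0$ and $\eta=0$. Then $f^*\phi=0$, and $\phi=0$ because $f$ is smooth. This proves the claim.

\emph{Step 4}: conclusion. We apply (F3) on a smooth atlas of $\cB$. It shows that the projection $\cB\times\Aff^1\times\Aff^{r-c}\to\Aff^{r-c}$ is locally acyclic relative to the pullback of $\cH$. By Step 3, the map $\cM\to\Aff^{r-c}$ is locally acyclic relative to $h^*\cH$ on an open set containing the fibre of $\cM$ over $T$. By Step 2, the map $p\circ\pi$ is then locally acyclic relative to $\cG$ on an open set containing $\pi^{-1}(T)$. Since $\pi$ is proper, $p$ is locally acyclic relative to $\cF$ on a neighbourhood of $T$. By Step 1 and Lemma \ref{lem stalk}, the stalk of $\cF$ at $T$ vanishes in degrees above
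\[(\dim Z+\kappa+r)-(r-c)=r+\kappa+c+O(\nu).\qedhere\]
\end{proof}

\begin{lemma}\label{lem Betti}
With $\overline{\mathbb Q}_\ell$-coefficients, the total dimension of $H_c^*(Z_\xi,\cA(\langle x,T\rangle))$ is at most $q^{O(\nu)}B_0^{32n^2b}$.
\end{lemma}

\begin{proof}
Let $\cE$ be the bundle underlying $\xi$. If $Z_\xi$ is not empty, $\cE$ is filtered by $2n$ line bundles of degree $\pm b$. Choose a linear section $x\mapsto X$ of the map $\cP\to\VV_0\otimes\Fb$ of Section \ref{sec principal parts}. We take as variables
$$x\in\VV_0,\qquad\alpha=(\alpha_1,\alpha_2)\in\operatorname{Hom}(\cE,L(d'o)\oplus L^\vee).$$
There are at most $10n^2b+O(\nu)$ of them. The map $\alpha$ is an isomorphism $\xi\to f(x)$ if and only if the following conditions hold.
\begin{enumerate}
\item The map $\alpha_1-X\alpha_2$ has no pole at $o$. These are $2n^2d'=4n^2b+O(\nu)$ equations.
\item The map $\alpha$ respects the symplectic forms. This is an equality in $H^0(\cE^\vee\otimes\cE^\vee(d'o))$, so it consists of at most $16n^2b+O(\nu)$ equations.
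\item The map $\alpha$ respects the trivializations along $\fn$. These are $O(\nu)$ equations.
\end{enumerate}
All these equations have degree at most $2$. The scheme $Z_\xi$ is the variety they define, minus the closed subvariety $x=0$. The latter needs $r\leq2n^2b+O(\nu)$ more equations. We apply (F4) to both varieties and use the excision sequence.
\end{proof}

By the universal coefficient theorem, Lemma \ref{lem vanishing} also holds with $\overline{\mathbb Q}_\ell$-coefficients. By Deligne \cite{Del80}, the eigenvalues of Frobenius on $H_c^i$ have absolute value at most $q^{i/2}$. The Grothendieck--Lefschetz trace formula and Lemma \ref{lem Betti} now give the result of this section.

\begin{proposition}\label{pro stationary}
For every class $\xi$, we have
$$\abs{\Sigma_\xi}\leq q^{O(\nu)}B_0^{32n^2b}q^{(r+\kappa(\xi)+c)/2}.$$
\end{proposition}

\section{The critical set and a counting problem}\label{sec counting}
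It remains to bound $c$. We first treat a quadratic matrix congruence, and then we reduce the critical set to it.

\begin{lemma}\label{lem congruence}
Let $e\geq1$ and $R=\Fb[t]/(t^e)$. Let $\tau\in\XX(\Fb)$ be invertible. The variety
$$\{X\in\XX(R):X\tau X=0\}$$
has dimension at most $Ne/2$ over $\Fb$.
\end{lemma}

\begin{proof}
Since the characteristic is odd, every $X\in\XX(R)$ is of the form $gDg^t$ with $g\in\GL_n(R)$ and
$$D=\diag(t^{\sigma_1},\dots,t^{\sigma_n}),\qquad0\leq\sigma_1\leq\dots\leq\sigma_n\leq e.$$
We fix $D$ and bound the dimension $\delta$ of the set of solutions in its orbit, which we suppose non-empty.

The equation for $X=gDg^t$ says that
\begin{equation}\label{eq tau}
\tau[g]_{ij}=0\pmod{t^{\max(e-\sigma_i-\sigma_j,0)}}\qquad(i\leq j).
\end{equation}
The map $g\mapsto\tau[g]$ from $\GL_n(R)$ to $\XX(R)$ has surjective differential. So the $g$ satisfying \eqref{eq tau} form a subvariety of codimension $\sum_{i\leq j}\max(e-\sigma_i-\sigma_j,0)$.

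The image of the linear map $M\mapsto MD+DM^t$ on $\Mat_n(R)$ has dimension $\sum_{i\leq j}(e-\sigma_i)$. The Cayley transform $M\mapsto(I_n-M)^{-1}(I_n+M)$ embeds a dense open subset of its kernel into the stabilizer of $D$. So this stabilizer has codimension at most $\sum_{i\leq j}(e-\sigma_i)$ in $\GL_n(R)$. The fibres of $g\mapsto gDg^t$ are its cosets. With $s_i=\sigma_i-e/2$, we obtain
\begin{equation}\label{eq delta}
\delta\leq\sum_{i\leq j}\min(e-\sigma_i,\sigma_j)=\frac{Ne}2+\sum_{i\leq j}\min(-s_i,s_j).
\end{equation}

We have $\sigma_l+\sigma_{n+1-l}\geq e$ for all $l$. Otherwise \eqref{eq tau} would give a zero block of size $l$ by $n+1-l$ in the invertible matrix $\tau[g]\bmod t$. In particular, $s_l\geq0$ for $l>n/2$.

In the last sum of \eqref{eq delta}, we bound the minimum by $s_j$ if $i+j\leq n$, and by $-s_i$ if $i+j>n$. The total coefficient of $s_l$ is then
$$\min(l,n-l)-\min(l,n+1-l),$$
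which is $0$ for $l\leq n/2$ and $-1$ for $l>n/2$. Therefore $\delta\leq Ne/2-\sum_{l>n/2}s_l\leq Ne/2$.
\end{proof}

\begin{proposition}\label{pro critical}
We have $c\leq Nb+O(\nu)$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec principal parts}. Near $o$, the form $T$ is an element of $\XX(\Fb[[z]])$ with invertible constant term $\tau$.

\emph{Step 1}: equations for the critical set. Suppose that $X\in\cP$ has its image in $\Crit(T)$. Away from $o$, an extension of $T$ can be written as $\phi=\sm T\beta{\beta^t}\gamma$. Here $\beta$ has entries in $H^0(\cC-o,\Omega)$ and $\gamma$ has entries in $H^0(\cC-o,\cL^2\otimes\Omega)$. The form $\phi$ is regular at $o$ when $\phi[u(X)]$ has no pole. This means that
\begin{equation}\label{eq regular}
M:=TX+\beta\qquad\text{and}\qquad-XTX+XM+M^tX+\gamma
\end{equation}
both have entries in $\Fb[[z]]$.

Since $\fn\neq0$, we have $H^1(\Omega)=0$. So every principal part at $o$ is that of a section of $\Omega$ on $\cC-o$. Hence there is a linear map $M_0:\cP\to\Mat_n(\Fb[[z]])$ such that $M_0(X)-TX$ has entries in $H^0(\cC-o,\Omega)$. The first condition in \eqref{eq regular} gives
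$$M=M_0(X)+E,\qquad E\in\Mat_n(H^0(\cC,\Omega)).$$
The matrix $E$ lies in a space of dimension $O(\nu)$.

Let $d=2b-\deg\Omega-1$. Then $2\leq d\leq d'$ and $d'-d=O(\nu)$. The line bundle $\cL^2\otimes\Omega(do)$ has negative degree. So $z^{-1},\dots,z^{-d}$ are linearly independent modulo the subspace $\Fb[[z]]+H^0(\cC-o,\cL^2\otimes\Omega)$ of $\Fb((z))$. We can thus find linear forms $\lambda_1,\dots,\lambda_d$ on $\Fb((z))$ which vanish on this subspace and satisfy $\lambda_l(z^{-j})=\delta_{lj}$ for $1\leq j\leq d$. Applying them entrywise to the second matrix in \eqref{eq regular} eliminates $\gamma$. We get
\begin{equation}\label{eq system}
Q_l(X)=\lambda_l(XE+E^tX)\qquad(1\leq l\leq d),
\end{equation}
where
$$Q_l(X)=\lambda_l\left(XTX-XM_0(X)-M_0(X)^tX\right).$$

\emph{Step 2}: removing the linear terms. The entries of $Q_l$ are quadratic forms on $\cP$, and the right-hand side of \eqref{eq system} is linear in $X$. For fixed $E$, the points at infinity of the solution set of \eqref{eq system} come from the cone
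$$\mathcal Z=\{X\in\cP:Q_1(X)=\dots=Q_d(X)=0\}.$$
So this solution set has dimension at most $\dim\mathcal Z$. Letting $E$ vary, we get $c\leq\dim\mathcal Z+O(\nu)$.

\emph{Step 3}: degeneration. We give weight $j$ to the entries of $X_j$. The form $\lambda_l$ extracts the coefficient of $z^{-l}$ and adds a combination of the coefficients of $z^{-j}$ with $j>d$. The coefficient of $z^{-l}$ in $XTX$ is $\sum_{i+j=l}X_i\tau X_j$ plus terms of weight larger than $l$. The coefficient of $z^{-l}$ in $XM_0(X)$ contains only terms of weight larger than $l$, since $M_0(X)$ has no pole and is linear in $X$. These statements hold for every $l\geq1$. Consequently
$$\epsilon^{-l}Q_l(\epsilon X_1,\epsilon^2X_2,\dots,\epsilon^{d'}X_{d'})$$
is a polynomial in $\epsilon$ with constant term $\sum_{i+j=l}X_i\tau X_j$. For $1\leq l\leq d$, these polynomials define a family of cones over the affine line, and its fibres at $\epsilon\neq0$ are isomorphic to $\mathcal Z$. By upper semicontinuity of the fibre dimension for the projectivized family, $\dim\mathcal Z$ is at most the dimension of the fibre at $\epsilon=0$. This fibre is defined by
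$$\tilde X\tau\tilde X=0\pmod{t^{d-1}},\qquad\tilde X=\sum_{j=1}^{d-1}X_jt^{j-1},$$
with no condition on $X_d,\dots,X_{d'}$. By Lemma \ref{lem congruence},
\[\dim\mathcal Z\leq\frac{N(d-1)}2+N(d'-d+1)\leq Nb+O(\nu).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Recall that $r=2Nb+O(\nu)$. By Propositions \ref{pro stationary} and \ref{pro critical},
$$q^{-r-\kappa(\xi)/2}\abs{\Sigma_\xi}\leq q^{O(\nu)}B_0^{32n^2b}q^{(c-r)/2}\leq q^{O(\nu)}B_0^{32n^2b}q^{-Nb/2}.$$
We insert this in Proposition \ref{pro classes} and use $b^n\leq2^{n^2b}$. This gives \eqref{eq goal} with $B=2B_0^{32}$, and Lemma \ref{lem scalar} finishes the proof.
\end{proof}

\begin{remark}
For $n\geq4$ and large $q$, the factor $H(Y)^{c_1}$ cannot be removed. Take $\cC=\mathbb P^1$ and $\fn=0$, and let $Y$ correspond to $L=\cO(-1)^{\oplus(n-1)}\oplus\cO(-b)$. Let $F$ be the indicator function of $L\oplus L^\vee$, scaled to have norm $1$. This bundle has $\asymp q^{2nb}$ symplectic automorphisms. Among the $\asymp q^{(n+1)b}$ extensions $\cE_x$, only the split one is isomorphic to it. So $W_T(F,Y)\asymp q^{-b}\asymp V(Y)^{-1/(n+1)}$ for all $T\in H^0(\Sym^2L^\vee\otimes\omega)$, and some of these $T$ are non-singular.
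\end{remark}

\section{Lower bound}\label{sec lower}
We now prove Theorem \ref{thm lower}. Let $q_v$ be the cardinality of the residue field at $v$. Let $\cK_0\subseteq\prod_wG(\cO_w)$ be the subgroup of elements whose lower left block vanishes modulo $v$. It contains $\cK(v)$. The Hecke operator
$$(\mathcal U\varphi)(g)=\int_{\XX(\cO_v)}\varphi(g\,u(X)m(\varpi I_n))\,dX,$$
where $dX$ is the probability measure, acts on right $\cK_0$-invariant functions.

For $s\in i\mathbb R$, let $I(s)$ be the unitary representation of $G(\Ad)$ obtained from the character $\abs{\det}^s$ of $P(\Ad)$ by normalized induction. The space $I(s)^{\cK_0}$ has dimension $n+1$. By \cite[\S4.1]{Cas95}, it is isomorphic to the space of $\GL_n(\cO_v)$-invariants in the unnormalized Jacquet module along $P$ of the local component $I_v(s)$, and $\mathcal U$ corresponds to $m(\varpi I_n)$. By the geometric lemma \cite{BZ77}, this module has a filtration indexed by $0\leq j\leq n$. After normalization, the parameters of the $j$-th piece are obtained from $s-\frac{n-1}2,\dots,s+\frac{n-1}2$ by changing the signs of the last $j$ entries. Their sum is $(n-2j)s-j(n-j)$. So the eigenvalues of $\mathcal U$ are
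$$q_v^{-N+j(n-j)-(n-2j)s},\qquad0\leq j\leq n.$$
Let $\mu(s)$ be the eigenvalue with $j=\lfloor n/2\rfloor$. Its absolute value is $\mu_0=q_v^{-2N\theta_n}$ for all $s\in i\mathbb R$. If $n$ is even, then $\mu(s)=\mu_0$.

Choose a short interval $J\subseteq i\mathbb R$ in general position and a continuous family of unit vectors $\varphi_s\in I(s)^{\cK_0}$, $s\in J$, with $\mathcal U\varphi_s=\mu(s)\varphi_s$. By the spectral decomposition \cite[VI.2]{MW95}, Eisenstein series give a $G(\Ad)$-equivariant isometric embedding of $\int_J^\oplus I(s)\,ds$ into $L^2(G(\KK)\bs G(\Ad))$, where we normalize $ds$ to have mass $1$. Let $F_i$ be the image of the section
$$s\mapsto(\mu_0/\mu(s))^i\varphi_s.$$
Then $F_i$ has level $v$ and norm $1$, and $\mathcal U^iF_i=\mu_0^iF_0$. If $n$ is even, all the $F_i$ are equal. The argument of the next lemma comes from Howe's work on singular forms \cite{How81}.

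\begin{lemma}\label{lem nonsingular}
There are a non-singular $T\in\XX(\KK)$ and $Y\in\GL_n(\Ad)$ with $W_T(F_0,Y)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Let $\chi$ be a Schwartz function on $\XX(\KK_v)$ whose Fourier transform is supported on non-singular matrices. Put
$$F^\chi(g)=\int_{\XX(\KK_v)}F_0(g\,u(X))\chi(X)\,dX.$$
The Fourier expansion of $F_0$ shows that $F^\chi$ vanishes on $P(\Ad)$. It is right invariant under $\prod_{w\neq v}G(\cO_w)$, so by the Iwasawa decomposition it vanishes at all $g$ with $g_v=1$. Since $G(\KK)$ is dense in $G(\KK_v)$, we get $F^\chi=0$. The functions $\chi$ form a space of countable dimension. So for almost all $s\in J$, the vector $\varphi_s$ is annihilated by all of them.

On the other hand, $I_v(s)$ is realized on $L^2(\XX(\KK_v))$, with $u(X)$ acting by translation. The singular matrices have measure zero. By Plancherel's theorem, only the zero vector is annihilated by all $\chi$. This is a contradiction.
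\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
Take $T$ and $Y$ as in Lemma \ref{lem nonsingular}. Since $F_0$ is right invariant under $u(\XX(\cO_v))$, the character $X\mapsto\psi(\tr(T[Y]X))$ is trivial on $\XX(\cO_v)$. The same is then true with $\varpi^jY$ in place of $Y$, for $j\geq0$. So $W_T(\mathcal UF,\varpi^jY)=W_T(F,\varpi^{j+1}Y)$ for every $\cK_0$-invariant $F$. It follows that
$$W_T(F_i,\varpi^iY)=W_T(\mathcal U^iF_i,Y)=q_v^{-2N\theta_ni}\,W_T(F_0,Y).$$
This proves the theorem, because $V(\varpi^iY)=q_v^{2Ni}V(Y)$.
\end{proof}

\section{Application}\label{sec application}
To prove Theorem \ref{thm application}, we realize the sum of Kloosterman sums as a Fourier coefficient of a Poincar\'e series and apply Theorem \ref{thm main} twice.

Let $\KK=\Fq(t)$, $\KK_\infty=\Fq((t^{-1}))$ and $\Gamma=\Sp_{2n}(\Fq[t])$. Let $\cK\subseteq G(\cO_\infty)$ be the principal congruence subgroup modulo $t^{-1}$. By strong approximation, functions on $\Gamma\bs G(\KK_\infty)/\cK$ are the same as adelic functions of level $\infty$. For such a function $F$, an integer $a\geq0$ and a non-singular $T\in\XX(\Fq[t])$, Theorem \ref{thm main} gives
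\begin{equation}\label{eq classical}
W_T(F,t^{-a}):=\int_{\XX(\KK_\infty/\Fq[t])}F(u(X)m(t^{-a}))e(-\tr(TX))\,dX\ll q^{-2Na\vartheta}\norm F_2.
\end{equation}
Here $\vartheta=1/4-c_0/\log q$, and we write $t^{-a}$ for $t^{-a}I_n$. The measure on $\XX(\KK_\infty)$ gives volume $1$ to $t^{-1}\XX(\cO_\infty)$.

\begin{proof}[Proof of Theorem \ref{thm application}]
By hypothesis, we can write $b=a_1+a_2$ with $\deg T<2a_1$ and $\deg Q<2a_2$. Let $w=\sm0{-I_n}{I_n}0$. Define a function $\varphi$ on $G(\KK_\infty)$ by
$$\varphi(u(X)m(t^{-a_2})wk)=e(\tr(QX))\qquad(X\in\XX(\KK_\infty),\ k\in\cK),$$
and by $0$ elsewhere. This is well defined, because $X$ is determined modulo $t^{-2a_2-1}\XX(\cO_\infty)$ and $\deg Q<2a_2$. The Poincar\'e series
$$F(g)=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\varphi(\gamma g)$$
is right $\cK$-invariant and has compact support modulo $\Gamma$.

The support of $\varphi$ has measure $\asymp q^{2Na_2}$ modulo $\Gamma_\infty$. The function $F'(g)=F(gw)$ has level $\infty$ and the same norm as $F$. Unfolding and \eqref{eq classical} give
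$$\norm F_2^2\ll q^{2Na_2}\abs{W_Q(F',t^{-a_2})}\ll q^{2Na_2(1-\vartheta)}\norm F_2.$$
Therefore
\begin{equation}\label{eq norm}
\norm F_2\ll q^{2Na_2(1-\vartheta)}.
\end{equation}

Next, we compute $W_T(F,t^{-a_1})$. Let $\gamma=\sm ABCD\in\Gamma$. Comparing lower left blocks, we see that $\gamma u(X)m(t^{-a_1})$ can lie in the support of $\varphi$ only if $C$ is monic of degree $b$. In that case $\gamma=u(AC^{-1})w\,m(C)u(C^{-1}D)$. With $X'=X+C^{-1}D$, we get
$$\gamma u(X)m(t^{-a_1})=u(AC^{-1})m(t^{-a_2})w\cdot m(t^{-b}C)u(t^{2a_1}X').$$
Since $m(t^{-b}C)\in\cK$, this lies in the support of $\varphi$ exactly when $X'\in t^{-2a_1-1}\XX(\cO_\infty)$. This set has measure $q^{-2Na_1}$. On it, $\varphi$ takes the value $e(\tr(AC^{-1}Q))$ and $e(-\tr(TX))=e(\tr(C^{-1}DT))$. Unfolding the right action of $\Gamma_\infty$, we find
$$W_T(F,t^{-a_1})=q^{-2Na_1}\sum_{C\text{ monic of degree }b}K_n(Q,T;C).$$
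By \eqref{eq classical} and \eqref{eq norm}, the sum is
\[\ll q^{2Na_1(1-\vartheta)}q^{2Na_2(1-\vartheta)}=\left(q^{n(n+1)b}\right)^{1-\vartheta}.\qedhere\]
\end{proof}

\end{document}
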